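# How fast passivity becomes equilibrium: sharp finite-copy forms of the Gibbs state derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full-rank quantum state that stays passive for every number of copies is a Gibbs state. In geometric terms, a convex polygon attached to the state collapses to a line. Here we determine how much of this collapse is already forced by $k$ copies. For a Hamiltonian of bandwidth $\Delta$, every $k$-passive state has asymptotic ergotropy at most $\Delta/k$, and the constant is optimal. In dimension $d$ we find the exact leading behaviour of the worst case, which crosses over from $\Delta/k$ to $\Delta\log(dk^2)/8k^2$. For a fixed Hamiltonian, the area of the polygon is governed by a recurrence time. For non-degenerate spectra that are generic or algebraic, the area decays as $k^{-r+o(1)}$ and the ergotropy as $k^{-2r+o(1)}$, where $r$ counts the rationally independent Bohr frequencies. Finally, for arbitrary states, $k$ copies yield the asymptotic ergotropy per copy to within $O(\Delta\sqrt{\log d/k})$, which is optimal in high dimension.

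## 1. Introduction

Among the justifications of the Gibbs state, the one based on passivity asks for very little. Pusz and Woronowicz [1] and Lenard [2] showed that, ground states aside, Gibbs states are the only states from which no work can be drawn however many copies are supplied. Koukoulekidis, Alexander, Hebdige and Jennings [3] turned this into plane geometry. They attach a convex polygon to each passive state, prove that complete passivity means zero area, and use the area to measure athermality.

That theorem concerns infinitely many copies. If only $k$ copies are known to be passive, how large can the polygon be, and how much work can the state still hide?

Skrzypczyk, Silva and Brunner [4] give a sufficient number of copies for activation in terms of two virtual temperatures, and a similar bound for nearly deterministic work appears in [5]. The most energetic passive states at $k=1$ were found in [6]. For infinite systems, de Cannière [7] gave conditions under which three copies already force equilibrium. The closest result that we know of is due to Salvia and Giovannetti [8]. For a $k$-passive state $\rho$ with equal populations on degenerate levels, and the Gibbs state $\gamma$ of the same entropy, they prove
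$$E(\rho)\le \Big(1-\frac{c_H}{k}\Big)^{-1}E(\gamma)\qquad (k>c_H).\tag{1}$$
Here $c_H$ is a ratio of level spacings, which can be arbitrarily large. Their variants of this bound also have corrections of order $1/k$.

We give sharp answers to both questions. In Section 3 we confine the polygon to a thin strip. This yields an optimal bound on the hidden work that involves no level spacings, and then an asymptotically exact formula for the worst case in each dimension. In Section 4 we fix the Hamiltonian and show that the rate of collapse is arithmetic. For a non-degenerate spectrum, the correction in Eq. (1) is always $O(k^{-2})$ and is typically $k^{-2(d-1)+o(1)}$. In Section 5 we drop exact passivity and obtain a rate for the limit theorem of Alicki and Fannes [9]. The longer proofs are in the appendices.

## 2. The physical setting

Throughout, $d\ge3$ and $H$ has eigenvalues $0=\epsilon_1\le\dots\le\epsilon_d=\Delta$, with $\Delta>0$. We write $E$, $S$ and $D$ for mean energy, entropy and relative entropy, using natural logarithms. The Gibbs state is $\gamma_\beta=e^{-\beta H}/Z_\beta$.

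### 2.1 Passivity of finitely many copies

**Definition 1.** Let $H^{(k)}$ be the sum of $k$ copies of $H$. The ergotropy [10] per copy is
$$W_k(\rho)=E(\rho)-\frac1k\min_U \mathrm{tr}\big[H^{(k)}U\rho^{\otimes k}U^\dagger\big],$$
where $U$ is unitary. The state $\rho$ is *$k$-passive* if $W_k(\rho)=0$.

**Theorem 2** ([1, 2]). *A state is $k$-passive if and only if it commutes with $H$ and no $k$-copy level is strictly more populated than a level of strictly lower energy.*

For example, take a qutrit with energies $(0,1/k,1)$ and populations $(\frac12,\frac12,0)$. The occupied $k$-copy levels are equally populated and have energy at most $1$, while the empty ones have energy at least $1$. This state is therefore $k$-passive, although it is not thermal.

For a passive state we order the populations as $p_1\ge\dots\ge p_d$ and put
$$t_i=\log(p_1/p_i)\in[0,\infty],\qquad v_i=(\epsilon_i,t_i).$$
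Up to translation, these points form the $\epsilon$-$s$ ensemble of [3]. As observed there, $k$-passivity makes the sums of $k$ finite points $v_i$ totally ordered in the componentwise order. For full-rank states, Theorem 2 is equivalent to
$$(n\cdot\epsilon)(n\cdot t)\ge0\quad\text{for all }n\in\mathbb Z^d\text{ with }\textstyle\sum_i n_i=0,\ \|n\|_1\le2k.\tag{2}$$
For such states, let $A(\rho)$ be the area of $\mathrm{conv}\{v_i\}$ and let $R=t_d$ be its height. The geometric athermality of [3] is the infimum of $A$ at fixed energy and entropy, so our upper bounds on $A$ also apply to it.

### 2.2 Asymptotic ergotropy

The asymptotic ergotropy is
$$W_\infty(\rho)=E(\rho)-\min\{E(\sigma):S(\sigma)\ge S(\rho)\}.\tag{3}$$
By dephasing, the minimiser can be taken diagonal. It is the Gibbs state of entropy $S(\rho)$ whenever that state exists. Subadditivity and concavity of entropy give $W_k\le W_\infty$, and $W_k\to W_\infty$ [9]. We will use the standard free energy bound in the following form.

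**Lemma 3.** *Let $\rho$ be passive, $\beta>0$, $c\in\mathbb R$ and $\varphi(z)=e^z-1-z$. Then*
$$\beta W_\infty(\rho)\le\sum_i p_i\,\varphi(t_i-\beta\epsilon_i-c),$$
*where an empty level contributes its limiting value $p_1e^{-\beta\epsilon_i-c}$.*

*Proof.* If $S(\sigma)\ge S(\rho)$, then
$$\beta[E(\rho)-E(\sigma)]=D(\rho\|\gamma_\beta)-D(\sigma\|\gamma_\beta)+S(\rho)-S(\sigma)\le D(\rho\|\gamma_\beta).$$
Moreover $D(\rho\|\gamma_\beta)=\log(p_1Z_\beta e^{-c})-\sum_{p_i>0}p_i(t_i-\beta\epsilon_i-c)$. Now use $\log z\le z-1$. ∎

## 3. A geometric account of $k$-passivity

### 3.1 The ensemble lies in a thin strip

We start from a three-level constraint, which is a restatement of Proposition 1 of [8].

**Lemma 4.** *Let $v_a\le v_b\le v_c$ be finite points of a $k$-passive state. Cut the segment $[v_a,v_c]$ into $k$ equal pieces. Then $v_b$ lies in the axis-parallel box spanned by one of the pieces.*

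*Proof.* The point $kv_b$ is comparable with each $P_m=(k-m)v_a+mv_c$, and $P_0\le kv_b\le P_k$. If $m\le k-1$ is the largest index with $P_m\le kv_b$, then $kv_b\le P_{m+1}$. ∎

Convexity turns this into a statement about the whole ensemble, with no loss in the constant. We write $\mathrm{osc}$ for maximum minus minimum.

**Lemma 5 (Strip lemma).** *Let $\rho$ be $k$-passive, and let $j$ satisfy $\epsilon_j>0$ and $t_j<\infty$.*

*(a) If $t_j>0$, every horizontal chord of $C=\mathrm{conv}\{v_1,\dots,v_j\}$ has length at most $\epsilon_j/k$.*

*(b) If $k\ge2$, there is $\beta_0\ge0$ with $\mathrm{osc}_{i\le j}(t_i-\beta_0\epsilon_i)\le\beta_0\epsilon_j/k$.*

*Proof.* (a) Consider a triangle $v_a\le v_b\le v_c$ with $t_a<t_c$. A longest horizontal chord joins $v_b$ to the opposite side. This chord stays in the box of Lemma 4, so its length is at most $(\epsilon_c-\epsilon_a)/k$.

For $C$, the chord length is piecewise linear in the height, with breaks only at vertices. Some longest chord therefore joins a vertex to an edge. It lies in a triangle of the above kind, which proves (a).

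(b) If $t_j=0$, take $\beta_0=0$. Otherwise write $C=\{\epsilon_-(t)\le\epsilon\le\epsilon_+(t)\}$. By (a), the concave function $\epsilon_+-\epsilon_j/k$ lies below the convex function $\epsilon_-$. Some affine function $Tt+c$ separates them, so $\mathrm{osc}_{i\le j}(\epsilon_i-Tt_i)\le\epsilon_j/k$. Comparing $i=1$ with $i=j$ shows that $T>0$. Take $\beta_0=1/T$. ∎

**Theorem 6 (Finite-copy Gibbs theorem).** *Every $k$-passive state satisfies*
$$W_\infty(\rho)\le\Delta/k .$$
*If $\rho$ has full rank, then $A(\rho)\le\Delta R/k$. If also $k\ge2$, then $\rho$ is a Gibbs state of a Hamiltonian $H+V$ with $[V,H]=0$ and $\|V\|\le\Delta/2k$.*

*Proof.* Suppose first that the last occupied level is $j<d$. The $k$-copy level $(j,\dots,j)$ is occupied and $(j+1,1,\dots,1)$ is empty, so
$$k\epsilon_j\le\epsilon_{j+1}\le\Delta.\tag{4}$$
Hence $W_\infty\le E(\rho)\le\Delta/k$.

Now let $\rho$ have full rank. If $R=0$ it is maximally mixed and all the claims hold. Otherwise the last two claims follow from Lemma 5 with $j=d$.

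For the first claim, take a diagonal $\sigma$ with $S(\sigma)\ge S(\rho)$. The points $\sum_ip_iv_i$ and $\sum_i\sigma_iv_i$ both lie in $C$. The second is at least as high as the first, because $-\sum_i\sigma_i\log p_i\ge S(\sigma)\ge S(\rho)$. Moving it towards $v_1=(0,0)$ until the heights agree does not increase its energy. So $E(\rho)-E(\sigma)$ is at most the length of a horizontal chord. ∎

Letting $k\to\infty$ recovers the zero-area theorem of [3]. The factor $1/k$ in the area bound cannot be lowered below $\alpha=1/(k+1)$. To see this, take the four points $(0,0)$, $(0,\alpha)$, $(1,1-\alpha)$, $(1,1)$, which enclose area $\alpha$. Their $k$-fold sums at energy $m$ have heights in $[m(1-\alpha),(m+1)(1-\alpha)]$, so they define a $k$-passive state.

### 3.2 The most work that a $k$-passive state can hide

Let $\mathcal W(d,k)$ be the supremum of $W_\infty(\rho)/\Delta$ over all $d$-dimensional Hamiltonians and all their $k$-passive states. It is described by the logarithm of Specht's ratio [11],
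$$G(w)=\log\frac{e^w-1}{w}+\frac{w}{e^w-1}-1 .$$
This function satisfies $G(w)\sim w^2/8$ as $w\to0$ and $G(w)\sim w$ as $w\to\infty$.

**Theorem 7 (Worst-case hidden work).** *Let $\ell=\log(dk^2)$. Along any sequence of pairs $(d,k)$ with $\ell\to\infty$,*
$$\mathcal W(d,k)=(1+o(1))\,\frac{G(\ell/k)}{\ell}.$$
*In particular,*
$$\mathcal W(d,k)\sim\frac1k\quad\text{if }k\ll\log d,\qquad \mathcal W(d,k)\sim\frac{\log(dk^2)}{8k^2}\quad\text{if }k\gg\log d .$$

The proof is in Appendix A. The idea is that levels higher than $\ell$ carry total population at most $k^{-2}$, while the others lie in a strip of vertical width about $\ell/k$. The extremal states are degenerate versions of the qutrit in Section 2.1.

Taking $d\to\infty$ shows that the bound $\Delta/k$ in Theorem 6 is optimal for every $k$. Hidden work of that order requires a dimension exponential in $k$. In any fixed dimension, the worst case is asymptotic to $\Delta\log k/4k^2$.

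## 4. Recurrence times and the collapse of the ensemble

The extremal Hamiltonians above change with $k$. We now hold $H$ fixed.

### 4.1 The area at $k$ copies

For a full-rank passive state with $R>0$, rescale the ensemble to the unit square by setting $x_i=\epsilon_i/\Delta$ and $y_i=t_i/R$. Let $a(\rho)=A(\rho)/\Delta R$ and $\delta(\rho)=\max_i|y_i-x_i|$. The rescaled polygon contains $(0,0)$ and $(1,1)$, so
$$\delta/2\le a\le2\delta.\tag{5}$$
Let $a_k(H)$ be the supremum of $a(\rho)$ over such states that are $k$-passive.

**Definition 8.** The *recurrence number* $Q(N)$ is the least integer $q\ge1$ such that $\mathrm{dist}(qx_i,\mathbb Z)\le1/N$ for every $i$.

If the system is observed at multiples of the period $2\pi/\Delta$, then $Q(N)$ is the first step at which all eigenphases of the propagator are within $2\pi/N$ of zero. The link between recurrence and rational approximation is classical; see [12] for a recent treatment.

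**Theorem 9 (Area and recurrence).** *For every $H$ and every $k\ge d^2$,*
$$\frac{1}{8k\,Q(2k)}\le a_k(H)\le\frac{4d^2}{k\,Q(k/d^2)}.$$

The proof is in Appendix B. An early recurrence places the spectrum near a commensurate one, whose $k$-copy levels fall into well separated clusters. The populations can then be tilted without creating an inversion. If there is no early recurrence, lattice transference supplies a transition of very small energy that detects any given tilt. This transition may involve all $d$ levels at once, which is the source of the gain over the arguments in [4, 8].

### 4.2 Relation of the area to ergotropy

The hidden work is quadratic in the area.

**Theorem 10.** *Let $H$ be non-degenerate, let $\mu=\min\{x_2,x_3-x_2\}$, and let $k\ge8/\mu^2$. Every $k$-passive state satisfies*
$$W_\infty(\rho)\le\frac{12d}{\mu^4}\,a_k(H)^2\,E(\rho).$$
*Conversely, the supremum $\omega_k(H)$ of $W_\infty/\Delta$ over $k$-passive states is at least $a_k(H)^2/160d$.*

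*Proof.* By Eq. (4), the only $k$-passive state not of full rank is the ground state. We may therefore assume $0<R<\infty$. Lemma 4 gives $\delta\le1/k\le\mu^2/8$.

Take $\beta=t_2/\epsilon_2\ge R/2\Delta$ and $f_i=t_i-\beta\epsilon_i=R(y_i-x_iy_2/x_2)$. Then $f_1=f_2=0$, and for $i\ge3$,
$$|f_i|\le2R\delta/\mu\le R\mu/4,\qquad p_i\le p_2e^{-3R\mu/4}.$$
Lemma 3 with $c=0$ and $\varphi(f)\le\frac12f^2e^{|f|}$ gives
$$W_\infty\le\frac{4d\,\Delta p_2\,\delta^2}{\mu^2}\,Re^{-R\mu/2}\le\frac{3d\,\Delta p_2\,\delta^2}{\mu^3}.$$
Since $E(\rho)\ge\mu\Delta p_2$, the upper bound follows from Eq. (5).

For the converse, rescaling $t$ changes neither Eq. (2) nor $\delta$. So we take $R=1$, which gives $p_i\ge1/ed$. Suppose $\delta>0$ and choose $j$ with $|y_j-x_j|=\delta$. With $\mathbf e_i$ the coordinate vectors, put
$$b=\pm\big[\mathbf e_j-(1-y_j)\mathbf e_1-y_j\mathbf e_d\big]+\tfrac\delta2(\mathbf e_d-\mathbf e_1).$$
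Then $\sum_ib_i=0$, $b\cdot y=\delta/2$ and $\|b\|_2^2\le7/2$. For one choice of sign, $b\cdot x=-\delta/2$.

With $\tau=\delta/20d$, the vector $\sigma=p+\tau b$ is a probability distribution. Using $D(\sigma\|p)\le\sum_i(\sigma_i-p_i)^2/p_i$, we find
$$S(\sigma)-S(\rho)=\tau\delta/2-D(\sigma\|p)\ge\tau\delta/2-10d\tau^2=0 .$$
Thus $W_\infty\ge\Delta\tau\delta/2=\Delta\delta^2/40d$, and Eq. (5) completes the proof. ∎

For a fixed non-degenerate $H$, the best possible factor in Eq. (1) is therefore $1+\Theta(a_k^2)$. The rates can now be read off.

**Corollary 11.** *Let $r$ be the dimension over $\mathbb Q$ of the span of the energy differences of $H$. With constants depending on $H$:*

1. *One always has $a_k=\Omega(k^{-r})$.*
2. *If $r=1$ then $a_k=\Theta(1/k)$. Otherwise $a_k=o(1/k)$.*
3. *If all ratios of energy differences are algebraic, then $a_k=k^{-r+o(1)}$.*
4. *For Lebesgue almost every spectrum, $r=d-1$ and $a_k=O(k^{-(d-1)}\log^2k)$.*

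*In every case, $\omega_k=\Theta(a_k^2)$ if $H$ is non-degenerate.*

*Proof.* Choose a $\mathbb Q$-basis $1,\alpha_1,\dots,\alpha_{r-1}$ from among the $x_i$. Dirichlet's theorem gives, for each integer $K\ge1$, some $1\le q\le K^{r-1}$ with $\mathrm{dist}(q\alpha_l,\mathbb Z)\le1/K$ for all $l$. Clearing denominators in the expansions of the $x_i$ gives $Q(N)=O(N^{r-1})$. Also $Q(N)\to\infty$ when $r\ge2$. Theorem 9 now gives the first two claims.

For $r\ge2$ and algebraic $\alpha_l$, Schmidt's theorem [13] states that $\max_l\mathrm{dist}(q\alpha_l,\mathbb Z)\ge c_\eta\,q^{-1/(r-1)-\eta}$ for every $\eta>0$ and $q\ge1$, with $c_\eta>0$. Hence $Q(N)\ge N^{r-1-o(1)}$, which gives the third claim.

Finally, the set of $(x_2,\dots,x_{d-1})\in[0,1]^{d-2}$ with $Q(N)\le K$ has measure at most $K(2/N)^{d-2}$. Apply the Borel–Cantelli lemma with $N=2^m$ and $K=N^{d-2}/m^2$, and use that $Q$ is non-decreasing. ∎

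For instance, the spectra $(0,1,2)$, $(0,1,\sqrt2)$ and $(0,1,\sqrt2,\sqrt3)$ hide work of order $k^{-2}$, $k^{-4+o(1)}$ and $k^{-6+o(1)}$ respectively.

## 5. Approximately passive states

Exact passivity constrains even very improbable levels. One may instead know only that $W_k$ is small. The following bound covers this case, and holds for all states, including those with coherence.

**Theorem 12 (Robust Gibbs theorem).** *For every $H$, every state $\rho$ and every $k\ge1$,*
$$0\le W_\infty(\rho)-W_k(\rho)\le4\Delta\sqrt{\frac{2+\log d}{k}} .$$
*Conversely, if $\sqrt d\ge100\max\{k,\log d\}$, there are a Hamiltonian and a passive state with*
$$W_\infty(\rho)-W_k(\rho)\ge\frac{\Delta}{51}\min\Big\{1,\sqrt{\frac{\log d}{k}}\Big\}.$$
*For each fixed $d\ge3$, there are also a Hamiltonian and a state with $W_\infty-W_k=\Omega\big(\Delta/(\sqrt k\log k)\big)$.*

The proof is in Appendix C. It refines the typical-set comparison of [9]. For a small accuracy $\eta$ and sufficiently large $d$, it follows that $\Theta(\eta^{-2}\log d)$ copies are sufficient, and in the worst case necessary, to extract the asymptotic ergotropy to within $\eta\Delta$ per copy.

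## 6. Outlook

We have replaced the statement that infinitely many copies force zero area by rates at finitely many copies. Some questions remain.

1. The factors $d^2$ in Theorem 9 make it uninformative for many-body systems at small $k$. Can they be replaced by a statistic of the spectrum, giving a finite-dimensional counterpart of [7]?
2. In fixed dimension, the two sides of Theorem 12 differ by a factor $\log k$. What is the exact order there?
3. We have bounded the area from $k$-passivity. The shape that minimises it at fixed energy and entropy, asked for in [3], is not determined here.

## Appendix A. Proof of the worst-case formula

We prove Theorem 7, with $\Delta=1$ and $\xi=\ell/k$. By passing to subsequences, we may assume that $\xi\to\xi_0\in[0,\infty]$.

Define $G_\theta(w)=\log(1-\theta+\theta e^w)-\theta w$. Differentiating in $\theta$ shows that $G=\max_{\theta\in[0,1]}G_\theta$. Hence $G$ is convex with $G(0)=0$, and $G(w)/w$ is non-decreasing. Also $G(w)/w^2$ extends to a positive continuous function on $[0,\infty)$, and $G(w)=\Theta(\min\{w,w^2\})$.

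### A.1 The upper bound

If $\xi_0=\infty$, Theorem 6 suffices. Otherwise $k\to\infty$. For $k\ge2$ put
$$\ell'=(1+1/k)(1+2/k)\,\ell,\qquad\bar w=\ell'/(k-1).$$
We show that every $k$-passive state satisfies
$$W_\infty\le\frac{G(\bar w)}{k\bar w}+\frac{1+e^{\bar w}/\ell}{k^2}.\tag{6}$$
This is enough. Indeed $\bar w\sim\xi$ is bounded, so the first term is $(1+o(1))G(\xi)/\ell=\Theta(\ell/k^2)$, while the second is $O(k^{-2})$.

Let $j$ be the last level with $t_j\le\ell'$. The levels above $j$ have total population at most $de^{-\ell}=k^{-2}$. If $\epsilon_j=0$, then $W_\infty\le E(\rho)\le k^{-2}$. The maximally mixed state has $W_\infty=0$. We exclude these two cases.

**Choice of temperature.** We claim that there is $\beta>0$ for which $w=\mathrm{osc}_{i\le j}(t_i-\beta\epsilon_i)$ satisfies
$$w\le\beta/k,\qquad w\le\bar w,\qquad\text{and}\qquad\beta\epsilon_i\ge\ell\ \text{ for }i>j.\tag{7}$$
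Take $\beta_0$ from Lemma 5. Comparing levels $1$ and $j$ gives
$$(1-1/k)\beta_0\epsilon_j\le t_j\le(1+1/k)\beta_0\epsilon_j .$$
In particular $\beta_0\epsilon_j/k\le\bar w$. So $\beta=\beta_0$ works if $j=d$ or $\beta_0\epsilon_{j+1}\ge\ell$.

In the remaining case $\beta_0\epsilon_{j+1}<\ell$, and we first show that $k\epsilon_j\le\epsilon_{j+1}$. Suppose not. Let $m$ be the largest integer with $m\epsilon_{j+1}<k\epsilon_j$, and let $n$ be the least integer with $n\epsilon_j>m\epsilon_{j+1}$. Then $1\le m,n\le k$ and $k\epsilon_j\le2m\epsilon_{j+1}$, so
$$n\epsilon_j\le m\epsilon_{j+1}+\epsilon_j\le(1+2/k)\,m\epsilon_{j+1}.$$
Compare $n$ copies in level $j$ with $m$ copies in level $j+1$, all other copies being in level $1$. Theorem 2 gives
$$mt_{j+1}\le nt_j\le(1+1/k)(1+2/k)\,m\beta_0\epsilon_{j+1}<m\ell',$$
which contradicts the choice of $j$.

Now take $\beta=\ell/\epsilon_{j+1}>\beta_0$. Then
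$$w\le\beta_0\epsilon_j/k+(\beta-\beta_0)\epsilon_j\le\beta\epsilon_j\le\beta\epsilon_{j+1}/k=\ell/k,$$
and Eq. (7) follows.

**The free energy estimate.** For $i\le j$, the numbers $t_i-\beta\epsilon_i$ lie in an interval $[z,z+w]$ containing $0$. Choose $c$ with $e^{z-c}=w/(e^w-1)$, or $c=0$ if $w=0$. Then $c$ lies in the same interval, so $|c|\le w$, and
$$\varphi(z-c)=\varphi(z+w-c)=G(w).$$
By convexity of $\varphi$, the levels $i\le j$ contribute at most $G(w)$ to Lemma 3. For $i>j$ we have $c\le\bar w<t_i$, so level $i$ contributes at most $e^{\bar w-\ell}+\beta p_i$. If such levels exist, then $\beta\ge\ell$. Therefore
$$W_\infty\le\frac{G(w)}{\beta}+\frac{e^{\bar w}}{\ell k^2}+\frac1{k^2}.$$
Eq. (7) and the monotonicity of $G(w)/w$ give Eq. (6).

### A.2 The lower bound

Fix an integer $g$ and $\theta\in(0,1)$ with $\theta g$ an integer, and suppose $d>g$. Let $H$ have $\theta g$ levels at $0$, $(1-\theta)g$ levels at $1/k$, and $d-g$ levels at $1$. Let $\rho$ be uniform on the first $g$ levels. It is $k$-passive by the argument of Section 2.1.

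Let $\sigma_0$ be the Gibbs state of these $g$ levels at inverse temperature $\ell$, and put $D_0=\log g-S(\sigma_0)>0$. Direct calculation gives
$$\ell\,[E(\rho)-E(\sigma_0)]=\xi G_\theta'(\xi)=G_\theta(\xi)+D_0 .$$
Since $0\le G'_\theta\le1$ and $0\le G_\theta''\le1/4$, we have $D_0\le\min\{\xi,\xi^2/8,\log g\}$.

To restore the missing entropy, mix $\sigma_0$ with the uniform state on the top $d-g$ levels, giving the latter weight $\tau=D_0/(\ell-\sqrt\ell)$. For large $\ell$ we have $\tau<1$ and $\tau\le\ell/k^2$. Since $d-g\ge d/(g+1)$, the mixture $\sigma$ satisfies
$$S(\sigma)\ge\log g-D_0+\tau\log\frac{d-g}{g\tau}\ge\log g-D_0+\tau\big[\ell-\log\big(\ell g(g+1)\big)\big]\ge S(\rho)$$
for large $\ell$. As $E(\sigma)\le E(\sigma_0)+\tau$, it follows that
$$\ell\,W_\infty(\rho)\ge G_\theta(\xi)-\frac{D_0}{\sqrt\ell-1}=G_\theta(\xi)-o(G(\xi)).$$

If $\xi_0=0$, take $g=2$ and $\theta=1/2$. Then $G_\theta(\xi)=\log\cosh(\xi/2)\sim G(\xi)$.

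If $\xi_0>0$, then $d\to\infty$, so every rational $\theta\in(0,1)$ is available. The ratio $G_\theta(\xi)/G(\xi)$ tends to $G_\theta(\xi_0)/G(\xi_0)$ for finite $\xi_0$, and to $1-\theta$ for $\xi_0=\infty$. Either limit can be made arbitrarily close to $1$. ∎

## Appendix B. Proof of the recurrence bounds

We prove Theorem 9 by bounding $\delta$ and applying Eq. (5).

### B.1 An early recurrence allows a large area

Let $q=Q(2k)$ and write $qx=m+\eta$, with $m\in\mathbb Z^d$ and $\|\eta\|_\infty\le1/2k$. Note that $\eta_i=0$ whenever $x_i\in\{0,1\}$. Put $y=(m+\eta')/q$, with $\eta'$ chosen as follows.

- If $\eta\ne0$, take whichever of $0$ and $\eta/(2k\|\eta\|_\infty)$ is farther from $\eta$.
- If $\eta=0$, take $\eta'=\pm\mathbf e_2/2k$, with the sign that keeps $y_2$ in $[0,1]$.

In both cases $\|\eta'\|_\infty\le1/2k$ and $\|\eta'-\eta\|_\infty\ge1/4k$.

Let $n$ be as in Eq. (2). Then $|n\cdot\eta|\le1$ and $|n\cdot\eta'|\le1$. If the integer $n\cdot m$ is non-zero, neither $n\cdot x$ nor $n\cdot y$ can have the opposite sign to it. If $n\cdot m=0$, then $(n\cdot x)(n\cdot y)=(n\cdot\eta)(n\cdot\eta')/q^2\ge0$. So the state $p_i\propto e^{-y_i}$ is $k$-passive.

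It has $y_1=0$ and $y_d=1$. All other $y_i$ lie in $[0,1]$, by passivity if $0<x_i<1$ and by construction otherwise. Hence $R=1$ and $\delta\ge1/(4kq)$.

### B.2 A late recurrence forces a small area

We use Banaszczyk's transference theorem [14]. If $\mathcal L\subset\mathbb R^h$ is a full-rank lattice and every non-zero vector of its dual has Euclidean length at least $1$, then every point of $\mathbb R^h$ is within distance $h/2$ of $\mathcal L$.

Let $\rho$ be $k$-passive with $\delta>0$. Put $N=k/d^2\ge1$, $Q=Q(N)$ and $u=y-x$. A bar denotes restriction to the coordinates $2,\dots,d-1$. Consider the following lattice in $\mathbb R^{d-1}$ and its dual:
$$\mathcal L=\big\{\big(\bar n/N,\ Q(\bar n\cdot\bar x+n_d)\big):\bar n\in\mathbb Z^{d-2},\,n_d\in\mathbb Z\big\},$$
$$\mathcal L^*=\big\{\big(N(\bar m-q\bar x),\ q/Q\big):\bar m\in\mathbb Z^{d-2},\,q\in\mathbb Z\big\}.$$
Every non-zero dual vector has length at least $1$. This is clear for $q=0$ and for $|q|\ge Q$, and otherwise it follows from Definition 8.

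Some point of $\mathcal L$ therefore lies at distance less than $d/2$ from $(-d\,\bar u/\|\bar u\|_2,\ d/2)$. For that point,
$$0<\bar n\cdot\bar x+n_d<\frac dQ,\qquad\bar n\cdot\bar u<-\frac{dN}2\|\bar u\|_2,\qquad\|\bar n\|_2<\frac{3dN}2 .$$

Choose $n_1$ so that $\sum_in_i=0$. We check that this transition fits into $k$ copies. Let $P$ and $M$ be the sums of the positive and negative parts of $\bar n$. Since $0\le x_i\le1$, we have $-P<n_d<M+d$. So the positive and negative parts of $(\bar n,n_d)$ each sum to at most $P+M+d$, and
$$\tfrac12\|n\|_1\le\|\bar n\|_1+d\le N\big(\tfrac32d\sqrt{d-2}+d\big)\le Nd^2=k .$$
As $n\cdot x=\bar n\cdot\bar x+n_d>0$ and $u_1=u_d=0$, Eq. (2) gives
$$0\le n\cdot y=n\cdot x+\bar n\cdot\bar u<\frac dQ-\frac{dN}{2}\|\bar u\|_2 .$$
Thus $\delta\le\|\bar u\|_2<2d^2/(kQ)$. ∎

## Appendix C. Proof of the robust theorem

Set $\Delta=1$ and $\Lambda=2+\log d$. Here $u$ denotes the maximally mixed state, and $z_+=\max\{z,0\}$.

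### C.1 The upper bound

We need a variance bound of a kind familiar in statistics [15]. For any distribution $\pi$ on $d$ points,
$$\sum_i\pi_i\log^2(d\pi_i)\le\Lambda\,D(\pi\|u).\tag{8}$$
To prove it, average the inequality $z^2\le(2+z_+)(z-1+e^{-z})$ over $\pi$, with $z=\log(d\pi_i)\le\log d$. For $z\le0$ this inequality follows from Taylor's theorem. For $z\ge0$ it reads $z-2+(2+z)e^{-z}\ge0$, whose left side vanishes at $0$ and is non-decreasing.

Let $\sigma$ be a diagonal minimiser in Eq. (3), and put
$$\bar E=E(u),\qquad\Gamma=\bar E-E(\sigma)\ge0,\qquad b=\sqrt{kD(\rho\|u)}.$$
If $b=0$, then $W_\infty=0$, so assume $b>0$. Since $D(\sigma\|u)\le b^2/k$, Pinsker's inequality gives $k\Gamma\le b\sqrt{k/2}$.

**Counting low levels.** For $\theta\in(0,1]$ let $\pi=\theta\sigma+(1-\theta)u$. By convexity, $kD(\pi\|u)\le\theta b^2$. Under $\pi^{\otimes k}$, the energy has mean $k(\bar E-\theta\Gamma)$ and variance at most $k/4$. The variable $\log(d^k\pi^{\otimes k})$ has mean at most $\theta b^2$ and, by Eq. (8), variance at most $\Lambda\theta b^2$.

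By Chebyshev's inequality, with probability at least $1/2$ a sampled level has both energy at most $k(\bar E-\theta\Gamma)+\sqrt k$ and probability at most $d^{-k}e^{\theta b^2+2b\sqrt{\Lambda\theta}}$. Since $\Lambda\ge\log2$,
$$\#\big\{\text{levels of energy}\le k(\bar E-\theta\Gamma)+\sqrt k\big\}\ge d^k\,e^{-(b\sqrt\theta+\sqrt\Lambda)^2}.\tag{9}$$

**Filling them.** Place the eigenvalues of $\rho^{\otimes k}$, in decreasing order, on the levels of $H^{(k)}$, in increasing order. Sample a level from the resulting state. Let $F$ be its energy, $P$ its population, and $Y=\log(d^kP)$. Then $Y$ has mean $b^2$ and variance at most $\Lambda b^2$, and
$$k(W_\infty-W_k)=\mathbb EF-kE(\sigma).$$

The position of the sampled level in the list is at most $1/P=d^ke^{-Y}$. Define a random $\theta\in[0,1]$ by
$$b\sqrt\theta=\min\big\{b,\ (\sqrt{Y_+}-\sqrt\Lambda)_+\big\}.$$
When $\theta>0$, Eq. (9) gives $F\le k(\bar E-\theta\Gamma)+\sqrt k$. So in all cases
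$$F-kE(\sigma)\le(1-\theta)k\Gamma+\sqrt k+(F-k\bar E)_+ .$$

Using $1-\theta\le2(1-\sqrt\theta)$, the first term is at most
$$\sqrt{2k}\,\big(b-b\sqrt\theta\big)\le\sqrt{2k}\,\Big(\sqrt\Lambda+\frac{|Y-b^2|}{b}\Big),$$
whose mean is at most $2\sqrt{2k\Lambda}$.

The last term increases along the list while the populations decrease. By Chebyshev's sum inequality, its mean is at most its mean under the uniform distribution, which is at most $\sqrt k/2$. Altogether,
$$k(W_\infty-W_k)\le\sqrt k\,\big(2\sqrt{2\Lambda}+\tfrac32\big)\le4\sqrt{k\Lambda}.$$

### C.2 Optimality in high dimension

Let $L=\log d$, $K=\max\{k,L\}$, $\lambda=1/36K$ and $\nu=\sqrt{L/72K}$. Let $H$ have $\lfloor d/2\rfloor$ levels at each of $0$ and $1$, and one level at $1/2$ if $d$ is odd. Take the passive state $\rho=(1-\lambda)u+\lambda|1\rangle\langle1|$, where $|1\rangle$ is a ground state.

The entropy of a mixture obeys $S(\rho)\le(1-\lambda)L+\lambda\log(e/\lambda)$. The assumption on $d$ gives $\log(e/\lambda)\le L/2$, so $D(\rho\|u)\ge\lambda L/2=\nu^2$. The distribution $\sigma_i=[1+\nu(1-2\epsilon_i)]/d$ has $D(\sigma\|u)\le d\sum_i(\sigma_i-1/d)^2\le\nu^2$. It is therefore admissible in Eq. (3), and its energy is at most $\frac12-\frac\nu3$.

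On the other hand, $\rho^{\otimes k}$ is a mixture of product states with $J$ pure factors and $k-J$ maximally mixed factors, where $\mathbb EJ=k\lambda$. After any unitary, such a component still has entropy $(k-J)L$. By subadditivity, concavity and Pinsker's inequality, its energy per copy is at least $\frac12-\sqrt{JL/2k}$. Since $\sqrt J\le J$, the energy per copy of the mixture is at least
$$\tfrac12-k\lambda\sqrt{L/2k}\ge\tfrac12-\tfrac\nu6 .$$
Hence $W_\infty-W_k\ge\nu/6\ge\frac1{51}\sqrt{L/K}$.

### C.3 Fixed dimension

Let $H$ have $d-1$ levels at $0$ and one at $1$. Take a full-rank $\rho$ with $S(\rho)=\log(d-1)$, so that the minimum in Eq. (3) is zero. At most $M=(d-1)^k(k+1)^j$ levels of $H^{(k)}$ have energy at most $j$. With $P$ as in C.1, any $M$ eigenvalues of $\rho^{\otimes k}$ have total weight at most $\Pr[P\ge1/8M]+1/8$.

The variable $-\log P$ is distributed as a sum of $k$ independent, identically distributed terms, each with mean $\log(d-1)$ and positive variance. Take $j=\lfloor c\sqrt k/\log(k+1)\rfloor$. For small $c>0$ and large $k$, the central limit theorem gives $\Pr[P\ge1/8M]\le5/8$. Thus $F\ge j+1$ with probability at least $1/4$, and
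$$W_\infty-W_k\ge\frac{c}{4\sqrt k\,\log(k+1)} .\qquad∎$$
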